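\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,pifont}
\usepackage[table]{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathsf I}
\newcommand{\R}{\mathsf R}
\newcommand{\A}{\mathcal A}
\newcommand{\Ah}{\widehat{\mathcal A}}
\newcommand{\V}{\mathcal V}
\newcommand{\term}{\textsc{Term}}
\newcommand{\cover}{\textsc{Cover}}
\newcommand{\reach}{\textsc{Reach}}
\newcommand{\dlf}{\textsc{DLFree}}
\newcommand{\yes}{\ding{51}}
\newcommand{\no}{\ding{55}}
\newcommand{\old}{\cellcolor{lightgray}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
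\DeclareMathOperator{\pre}{pre}

\title{On Petri Nets with an Arbitrary Pattern of Special Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every fixed arrangement of inhibitor, reset and transfer arcs, we determine which of termination, coverability, reachability and deadlock-freeness are decidable for the Petri nets built on it. The special arcs of a transition define a partial map on places. Reachability and deadlock-freeness are decidable exactly when the rank of every product of these maps is the least rank of its factors. Termination is decidable exactly when a certain graph on the places has no cycle through a zero test. Coverability is decidable exactly when this graph condition and a local form of the rank condition both hold. The classification refines that of Akshay, Chakraborty, Das, Jagannath and Sandeep, and settles the cases they left open: coverability is decidable with one inhibitor arc and one reset arc, and termination is undecidable with hierarchical inhibitor and transfer arcs.
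\end{abstract}

\section{Introduction}
\label{sec:intro}

Petri nets model concurrent systems with unboundedly many processes or resources, and their basic verification problems are decidable. An ordinary transition, however, handles only a fixed number of tokens. To wait until a queue is empty, to cancel all pending jobs, or to flush one buffer into another, one adds \emph{inhibitor}, \emph{reset} or \emph{transfer} arcs. We ask exactly which arrangements of these \emph{special} arcs keep termination, coverability, reachability and deadlock-freeness decidable.

Two inhibitor arcs suffice to simulate a Minsky machine~\cite{minsky}. Resets and transfers alone make reachability undecidable, but not termination or coverability~\cite{AK,DFS,FSch}. Reinhardt~\cite{reinhardt} proved reachability decidable when inhibitor arcs follow a \emph{hierarchy}, that is, when the places are ordered and each transition tests an initial segment. Bonnet~\cite{bonnet} gave another proof, and Guttenberg, Czerwi\'nski and Lasota~\cite{GCL} obtained an Ackermannian upper bound.

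The work closest to ours is that of Akshay, Chakraborty, Das, Jagannath and Sandeep~\cite{ACDJS}. They classify nets by the kinds of special arcs that occur and by the kinds that follow a hierarchy. They settle the four problems for these classes, apart from termination when transfers are combined with hierarchical inhibitors, which they prove at least as hard as positivity of linear recurrences. They also ask whether coverability is decidable with one inhibitor arc and one reset arc~\cite[Problem~1]{ACDJS}.

Other classifications restrict the model in different ways. Blondin and Raskin~\cite{BR} consider classes of affine operations closed under renaming and adding counters, and find that reachability is decidable only for permutations. That closure allows an operation to be used on arbitrarily many places, so it does not distinguish one reset from two. Kucharek and Hofman~\cite{KH} relate the graph of transfers to the complexity of reachability over the integers. Finkel and Sutre~\cite{FSut} classify tests, resets and transfers in machines with only two counters; see also~\cite{FLS}. Their maximal class with effectively semilinear predecessor sets allows a transfer out of the tested counter but not into it. The harm done by the latter transfer is thus already visible in their work, and we claim no novelty for that two-counter phenomenon.

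A small example shows why the kinds of arcs and the presence of a hierarchy do not determine the answer. Take a system with two buffers $x,y$ and any number of ordinary places. Suppose one transition flushes $x$ into $y$ and another flushes $y$ into $x$. There is no hierarchy, yet we shall see that all four problems are decidable. Suppose instead that a single transition waits for $x$ to be empty and then flushes $y$ into $x$. This is hierarchical, yet all four are undecidable. Finally, if one transition tests $x$ and another resets $y$, then termination and coverability are decidable and the other two are not.

We therefore take the exact arrangement of special arcs, which we call the \emph{pattern}, as the parameter, and leave the ordinary part of the net unrestricted. Our contribution is a necessary and sufficient condition on the pattern for each of the four problems. Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:problem} states the results. Sections~\ref{sec:rank} and~\ref{sec:relay} give the algorithms, and Section~\ref{sec:undec} proves undecidability in all other cases. Routine translations and the derivation of the corollaries are in the appendix.

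\section{Preliminaries}
\label{sec:prelim}

\begin{definition}
A \emph{net} is a tuple $(P,T,F,M_0)$ with finite sets $P$ of places and $T$ of transitions, an initial marking $M_0\in\N^P$, and a flow function with $F(t,p)\in\N$ and $F(p,t)\in\N\cup\{\I,\R\}\cup\{\mathsf{Tr}_s\mid s\in P,\ s\ne p\}$. The values $\I$, $\R$ and $\mathsf{Tr}_s$ denote an inhibitor arc, a reset arc and a transfer arc to $s$.
\end{definition}

A transition $t$ is firable at $M$ if $M(p)\ge F(p,t)$ whenever $F(p,t)\in\N$, and $M(p)=0$ whenever $F(p,t)=\I$. Firing it removes the tokens required by its ordinary arcs, then performs all its resets and transfers simultaneously, and then adds $F(t,p)$ tokens to each $p$. We use the problem names of~\cite{ACDJS}.
\begin{itemize}
\item \term: decide whether all runs from $M_0$ are finite.
\item \cover: given $M$, decide whether some $M'\ge M$ is reachable.
\item \reach: given $M$, decide whether $M$ is reachable.
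\item \dlf: decide whether every reachable marking has a firable transition.
\end{itemize}

We also use their class names. A set of special arcs is \emph{hierarchical} for a total order on $P$ if, at each transition, the sources of these arcs form an initial segment. In \textsf{HIPN}, \textsf{HIRPN} and \textsf{HITPN} the special arcs are hierarchical and are, respectively, inhibitors, inhibitors and resets, and inhibitors and transfers. The prefix \textsf{R-} or \textsf{T-} allows further resets or transfers in any position. \textsf{HIRcTPN} allows hierarchical arcs of all three kinds, provided that the target of a transfer has no special arc to the same transition.

A \emph{vector addition system with states} (VASS) is a finite automaton with counters over $\N$. A rule adds an integer vector to the counters, provided the result is nonnegative. A VASS \emph{with nested zero tests} may also have rules that check that counters $1,\dots,j$ are all zero, for any $j$.

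\begin{theorem}[\cite{reinhardt,GCL}; \cite{CO,leroux}]
\label{thm:known}
Reachability in VASS with nested zero tests is decidable in Ackermannian time. Reachability is Ackermann-hard already for nets without special arcs.
\end{theorem}

A \emph{box} is a set of vectors given by one constraint ``$=c$'' or ``$\ge c$'' on each coordinate, with $c\in\N$. A box of configurations also fixes the state. Finite unions of boxes are effectively closed under Boolean operations.

\section{Problem statement and main results}
\label{sec:problem}

\begin{definition}
A \emph{pattern} $\Sigma=(S,O)$ consists of a set $S$ of $n\ge1$ places and a set $O$ of maps $S\to S\cup\{\I,\R\}$, called \emph{operations}. We write $p\cdot o$ for the image of $p$ under $o$. A transition \emph{carries} $o$ if its special arcs are exactly the following: an inhibitor arc from each $p$ with $p\cdot o=\I$, a reset arc from each $p$ with $p\cdot o=\R$, and a transfer arc from $p$ to $p\cdot o$ whenever $p\cdot o\in S\setminus\{p\}$. A \emph{$\Sigma$-net} is a net with $P\supseteq S$ in which each transition has no special arcs or carries an operation of $O$.
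\end{definition}

Every net has a pattern, for instance with $S=P$. Put $\I\cdot o=\I$ and $\R\cdot o=\R$, and let words $w\in O^*$ act from left to right. Then $p\cdot w$ is the fate of a token left in $p$ while the operations of $w$ are performed.

\begin{definition}
Let $\im(w)=(S\cdot w)\cap S$, and let the \emph{rank} of $w$ be $\rk(w)=|\im(w)|$. A word $w=o_1\cdots o_m$ is \emph{tight} if it is empty or
\[\rk(w)=\min_i\rk(o_i).\]
A place $p\in S$ is \emph{observable} if $p\cdot u=\I$ for some word $u$. The pattern is \emph{tight} if all words are tight. It is \emph{observably tight} if $w$ is tight whenever $p\cdot w=p$ for some observable $p$.
\end{definition}

The inequality $\rk(w)\le\min_i\rk(o_i)$ always holds, and single letters are tight.

\begin{definition}
The graph $G_\Sigma$ has vertex set $S$. For each $o\in O$ it has the following edges, labelled by $o$:
\begin{itemize}
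\item a \emph{flow edge} $p\to p\cdot o$ whenever $p\cdot o\in S$;
\item a \emph{relay edge} $p\Rightarrow s$ whenever $p\cdot o=\I$ and $s\in\im(o)$.
\end{itemize}
The pattern is \emph{relay-free} if no closed walk of $G_\Sigma$ contains a relay edge.
\end{definition}

A relay edge says that a number held in $p$ can be passed to $s$, with a zero test certifying that nothing stayed behind. Relay-freeness can be checked in polynomial time. The two tightness conditions can be checked by generating the finitely many pairs (action of a word, least rank of its letters).

\begin{theorem}[Main theorem]
\label{thm:main}
Let $\Sigma$ be any pattern. For $\Sigma$-nets:
\begin{enumerate}
\item \term{} is decidable if and only if $\Sigma$ is relay-free.
\item \cover{} is decidable if and only if $\Sigma$ is relay-free and observably tight.
\item Each of \reach{} and \dlf{} is decidable if and only if $\Sigma$ is tight, and is then Ackermann-complete.
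\end{enumerate}
The algorithms are uniform in $\Sigma$. The undecidability statements hold even when each operation is carried by just one transition.
\end{theorem}

\subsection{Earlier status of the problems and consequences}

Coverability reduces to reachability without changing the pattern, so by the theorem tight patterns are relay-free. Patterns therefore fall into the four types in the upper half of Table~\ref{tab}. The lower half lists some particular classes.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
 & \term & \cover & \reach, \dlf\\
\hline
tight & \yes & \yes & \yes\\
relay-free, observably tight, not tight & \yes & \yes & \no\\
relay-free, not observably tight & \yes & \no & \no\\
not relay-free & \no & \no & \no\\
\hline
\textsf{HIRcTPN} & \old\yes & \old\yes & \old\yes\\
transfers $x\to y$ and $y\to x$ & \old\yes & \old\yes & \yes\\
one inhibitor arc and one reset arc & \old\yes & \yes\ (open in \cite{ACDJS}) & \old\no\\
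\textsf{R-HIPN} with upward transfers & \yes & \old\no & \old\no\\
\textsf{HITPN}, \textsf{T-HIPN} & \no\ (open in \cite{ACDJS}) & \old\no & \old\no\\
\hline
\end{tabular}
\caption{Decidable (\yes) and undecidable (\no) cases. Shaded entries are proved or recalled in~\cite{ACDJS}. The others follow from Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

The following corollaries are derived in Appendix~\ref{app:cor}. The first contains the answers to the open questions of~\cite{ACDJS}.

\begin{corollary}
\label{cor:count}
Consider all nets with at most $i$ inhibitor, $r$ reset and $t$ transfer arcs.
\begin{enumerate}
\item \term{} is decidable iff $i=0$, or $i=1$ and $t=0$.
\item \cover{} is decidable iff $i=0$, or $i=1$, $t=0$ and $r\le1$.
\item \reach{} and \dlf{} are decidable iff $i+r+t\le1$.
\end{enumerate}
Moreover, \term{} is undecidable for the nets in $\textsf{HITPN}\cap\textsf{T-HIPN}$ with one inhibitor arc and one transfer arc.
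\end{corollary}

The second shows that the positive results of~\cite{ACDJS} extend to larger classes.

\begin{corollary}
\label{cor:extend}
Every net in \textsf{HIRcTPN} has a tight pattern, and some tight patterns admit no hierarchy. \term{} remains decidable if \textsf{R-HIPN} is extended by arbitrary transfer arcs whose targets lie above their sources in the hierarchy.
\end{corollary}

The third shows that, without transfers, the classes \textsf{HIRPN} and \textsf{R-HIRPN} already contain every pattern with decidable reachability and termination, respectively. The boundary for coverability lies strictly between these two classes.

\begin{corollary}
\label{cor:notransfer}
Let $\Sigma$ have no transfer arcs. Then \reach{} is decidable iff all $\Sigma$-nets are in \textsf{HIRPN}, and \term{} is decidable iff all $\Sigma$-nets are in \textsf{R-HIRPN}. \cover{} is decidable iff the latter holds and, for each place $p$ with an inhibitor arc, the operations having no special arc from $p$ admit a hierarchy.
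\end{corollary}

\subsection{From nets to machines}

The proofs are easier to state with explicit control states. A \emph{$\Sigma$-machine} is a VASS whose counters include $S$, with additional rules $(q,o,q')$ for $o\in O$. Such a rule applies to a configuration $(q,v)$ if $v(p)=0$ whenever $p\cdot o=\I$. It leads to $(q',v')$, where
\[v'(s)=\sum_{p\in S:\ p\cdot o=s}v(p)\qquad(s\in S)\]
and the other counters are unchanged. The \emph{letter} of this rule is $o$, and the letter of an additive rule is the empty word $\varepsilon$. The \emph{word} of a run is the concatenation of the letters of its rules. The next lemma is proved in Appendix~\ref{app:machines}.

\begin{lemma}
\label{lem:machines}
Within each of the following groups, the problems are interreducible in elementary time, uniformly in $\Sigma$:
\begin{enumerate}
\item \term{} for $\Sigma$-nets and termination of $\Sigma$-machines;
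\item \cover{} for $\Sigma$-nets and reachability of a state in $\Sigma$-machines;
\item \reach{} and \dlf{} for $\Sigma$-nets, and reachability of a configuration in $\Sigma$-machines.
\end{enumerate}
The nets obtained from machines carry each operation on one transition.
\end{lemma}

\section{Recovering a Hierarchy from Ranks}
\label{sec:rank}

This section simulates special arcs by nested zero tests. For later use in the coverability algorithm, we work with an arbitrary pattern and restrict the runs instead.

\subsection{Reduction to nested zero tests}

\begin{definition}
A word is \emph{$k$-tame} if each of its factors (contiguous subwords) is a concatenation of at most $k$ tight words.
\end{definition}

\begin{lemma}
\label{lem:sim}
For every pattern $\Sigma$, $\Sigma$-machine $\A$ and $k\ge1$, there is a relation $\leadsto$ on the configurations of $\A$ such that:
\begin{enumerate}
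\item if $c\leadsto d$, then $d$ is reachable from $c$;
\item if some run from $c$ to $d$ has a $k$-tame word, then $c\leadsto d$;
\item given $\Sigma,\A,k$ and boxes $B,B'$, one can decide in Ackermannian time whether $c\leadsto d$ for some $c\in B$ and $d\in B'$.
\end{enumerate}
\end{lemma}

As in~\cite[Section~4.1]{ACDJS}, we perform a reset or transfer one token at a time, and use a zero test to check that it is complete. The difference is that a place has no fixed position in the hierarchy. Its contents are kept in a register that changes during the run.

\paragraph{The construction.}
Put $K_0=0$, $K_h=k(K_{h-1}+2n)$ and $K=n+K_{n+1}$. An \emph{allocation} is an injection $\lambda:S\to\{1,\dots,K\}$. For $e\in O\cup\{\varepsilon\}$ and $0\le j\le K$, there is an \emph{$e$-move} from $\lambda$ to $\lambda'$ with \emph{threshold} $j$ if, for all $p\in S$,
\begin{itemize}
\item[(M1)] $\lambda(p)>j$ implies $p\cdot e\in S$ and $\lambda'(p\cdot e)=\lambda(p)$;
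\item[(M2)] $\lambda(p)\le j$ and $p\cdot e\in S$ imply $\lambda'(p\cdot e)>j$.
\end{itemize}

We build a VASS $\V$ with nested zero tests. Its counters are registers $1,\dots,K$, followed by the counters of $\A$ outside $S$. Its main states are the pairs $(q,\lambda)$. The \emph{$\lambda$-encoding} of $(q,v)$ has state $(q,\lambda)$, value $v(p)$ in register $\lambda(p)$, zero in the other registers, and the values of $v$ on the remaining counters. Each additive rule of $\A$ is copied under each allocation.

An $e$-move is implemented by a fresh state with the following loops. For each $p$ with $\lambda(p)\le j$ and $p\cdot e\in S$, a loop moves one token from register $\lambda(p)$ to register $\lambda'(p\cdot e)$. For each $p$ with $p\cdot e=\R$, a loop deletes one token from $\lambda(p)$. The state is left by testing registers $1,\dots,j$ for zero. We insert this gadget between $(q,\lambda)$ and $(q',\lambda')$ for every rule $(q,o,q')$ and every $o$-move from $\lambda$ to $\lambda'$. We also insert it between $(q,\lambda)$ and $(q,\lambda')$ for every $q$ and every $\varepsilon$-move from $\lambda$ to $\lambda'$.

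By (M1), inhibited and reset places have registers at most $j$. By (M2), the loops increment only registers above $j$. So the test can be passed exactly when the inhibited places are empty, and only after every loop has been exhausted. At that point the tokens of each $p$ with $p\cdot e\in S$ are in register $\lambda'(p\cdot e)$, and the registers hold no other tokens. Thus the gadget turns a $\lambda$-encoding into the $\lambda'$-encoding of the result of $e$, and it cannot be completed if $e$ is not applicable.

\paragraph{Finding the allocations.}
We must show that $K$ registers suffice for all $k$-tame words, whatever their length. Write $\lambda\xrightarrow{w}\lambda'$ if some sequence of moves from $\lambda$ to $\lambda'$ spells $w$. Say that $w$ \emph{preserves} $X\subseteq S$ if $p\mapsto p\cdot w$ is an injection of $X$ into $S$. We use two facts.
\begin{itemize}
\item If $uu'$ preserves $X$, then $u$ preserves $X$ and $u'$ preserves $X\cdot u$.
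\item A set preserved by $w$ extends to one of size $\rk(w)$, by adding one preimage of each missing element of $\im(w)$.
\end{itemize}

\begin{claim}
\label{claim:alloc}
Let $0\le h\le n+1$ and $0\le a\le K-K_h$. Let $w$ be a $k$-tame word that preserves $X$ and whose letters all have rank greater than $n-h$. Let $\lambda$ be an allocation with $\lambda>a+K_h$ on $X$ and $\lambda\le a$ on $S\setminus X$. Then $\lambda\xrightarrow{w}\lambda'$ for some $\lambda'$ with
\[\lambda'(p\cdot w)=\lambda(p)\ \text{ for }p\in X,\qquad \lambda'\le a+K_h\ \text{ on }S\setminus(X\cdot w).\]
\end{claim}

\begin{proof}
We use induction on $h$. For $h=0$ the word is empty and $\lambda'=\lambda$ works.

Let $h\ge1$, and put $r=n-h+1$ and $L=K_{h-1}+2n$. It suffices to prove the statement for words that are also tight, with $L$ in place of $K_h=kL$. Indeed, $w$ is a concatenation of at most $k$ tight words, each of them $k$-tame. We can treat them in turn, with offsets $a,a+L,a+2L,\dots$ and with the successive images of $X$.

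So let $w$ be tight. If no letter has rank $r$, the induction hypothesis applies directly. Otherwise $\rk(w)=r$. Extend $X$ to a set $Y$ of size $r$ preserved by $w$, and write
\[w=w_0\,o_1\,w_1\cdots o_m\,w_m,\]
where the $o_i$ have rank $r$ and all letters of the $w_i$ have larger rank. Put $b=a+n+K_{h-1}$, so that $b+n=a+L$.

Begin with an $\varepsilon$-move of threshold $a$. It leaves $X$ in its registers, puts $Y\setminus X$ in $\{b+1,\dots,b+n\}$, and puts $S\setminus Y$ in $\{a+1,\dots,a+n\}$. We maintain the following invariant before each $w_i$: the current image of each $p\in Y$ is in the register just assigned to $p$, which is above $b$, and all other places have registers at most $a+n$.

Apply the induction hypothesis to $w_i$, with offset $a+n$ and with the current image of $Y$. Afterwards the new image $Y'$ of $Y$ is in the same registers, and all other places have registers at most $b$.

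If $i<m$, let $o=o_{i+1}$. It preserves $Y'$, and $|Y'|=r=\rk(o)$. Hence
\[Y'\cdot o=\im(o).\]
For $p\in Y'$, give $p\cdot o$ the register of $p$. Put $S\setminus\im(o)$ in $\{a+1,\dots,a+n\}$. This is an $o$-move with threshold $b$: (M1) holds because the places above $b$ are exactly those of $Y'$, and (M2) holds because all of $\im(o)$ is allocated above $b$. The invariant is restored.

After $w_m$, the images of the places of $X$ are in their original registers, and every other place has a register at most $b+n=a+L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sim}]
Fix an allocation $\lambda_0$ onto $\{1,\dots,n\}$. Let $c\leadsto d$ mean that $\V$ can go from the $\lambda_0$-encoding of $c$ to some encoding of $d$. Item~1 holds because the gadgets are exact. For item~2, apply Claim~\ref{claim:alloc} to the word of the run, with $h=n+1$, $a=n$ and $X=\emptyset$. Additive rules are available under every allocation, so the resulting moves yield a run of $\V$.

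For item~3, add an initial gadget that generates the $\lambda_0$-encodings of the elements of $B$. It adds the least element and then freely increments the coordinates constrained by ``$\ge$''. For each allocation, add a symmetric gadget that subtracts the encoding of an element of $B'$ and enters a common final state. The question is now whether this state is reachable with all counters zero, starting with all counters zero. The system has elementary size, so Theorem~\ref{thm:known} applies.
\end{proof}

\subsection{Reachability and deadlock-freeness for tight patterns}

\begin{theorem}
\label{thm:reach}
If $\Sigma$ is tight, then \reach{} and \dlf{} are Ackermann-complete for $\Sigma$-nets.
\end{theorem}

\begin{proof}
Every word is $1$-tame, so for $k=1$ the relation $\leadsto$ is the reachability relation. Lemmas~\ref{lem:sim} and~\ref{lem:machines} give the upper bounds. A net without special arcs becomes a $\Sigma$-net on adding the places of $S$. The lower bounds therefore follow from Theorem~\ref{thm:known} and Lemma~\ref{lem:machines}.
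\end{proof}

\section{Special Arcs without Relay Cycles}
\label{sec:relay}

Extra tokens can disable a run only by arriving at an inhibitor arc. We record in the control state the places from which this will happen. This leads to an order that plays the role of the compatibility condition of~\cite[Section~5.1]{ACDJS}, but needs no hierarchy.

For $e\in O\cup\{\varepsilon\}$ and a set $D$ of observable places, let
\[\pre_e(D)=\{p\in S\mid p\cdot e\in D\cup\{\I\}\}.\]
This set again consists of observable places.

\begin{definition}
Let $\A$ be a $\Sigma$-machine. The $\Sigma$-machine $\Ah$ has states $(q,D)$, where $q$ is a state of $\A$ and $D$ is a set of observable places. For each rule of $\A$ from $q$ to $q'$ with letter $e$, and each $D'$, it has a rule with the same effect from $(q,\pre_e(D'))$ to $(q',D')$. If $\A$ starts in $(q_0,v_0)$, then all $(q_0,D,v_0)$ are \emph{initial} in $\Ah$.

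We write $(q,D,v)\preceq(q,D,v')$ if $v\le v'$ and $v,v'$ agree on $D$. A configuration $(q,D,v)$ is \emph{clean} if $v$ is zero on $D$.
\end{definition}

Runs of $\Ah$ project to runs of $\A$. Conversely, a finite run of $\A$ lifts to $\Ah$, by taking $D=\emptyset$ at its end and working backwards. By Dickson's lemma, every infinite sequence of clean configurations has terms $c_i\preceq c_j$ with $i<j$.

\begin{lemma}
\label{lem:mono}
If $c\preceq d$ and a rule of $\Ah$ leads from $c$ to $c'$, then it leads from $d$ to some $d'\succeq c'$.
\end{lemma}

\begin{proof}
This is clear for additive rules. Consider an operation $o$ with target set $D'$. A place $p\in S$ in which $d$ has surplus tokens is not in $\pre_o(D')$, so $p\cdot o\notin D'\cup\{\I\}$. The surplus therefore neither blocks the rule nor enters $D'$.
\end{proof}

\begin{lemma}
\label{lem:step}
Suppose a rule with letter $e$ leads from $(q,D,v)$ to an unclean configuration $(q',D',v')$, and let $p\in D$. Then $p\cdot e\in D'$, or there is a relay edge labelled $e$ from $p$ to a place of $D'$.
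\end{lemma}

\begin{proof}
If $p\cdot e\notin D'$, then $p\cdot e=\I$, so $e$ is an operation. Choose $s\in D'$ with $v'(s)>0$. Places of $S$ outside $\im(e)$ are empty after $e$, so $s\in\im(e)$.
\end{proof}

Consequently, a run all of whose configurations are unclean is accompanied by a walk in $G_\Sigma$. The walk starts anywhere in the first set $D$, which is nonempty. It stands still at additive rules, takes one edge labelled $o$ at each operation $o$, and is always in the current set $D$.

\subsection{Termination}

\begin{theorem}
\label{thm:term}
If $\Sigma$ is relay-free, then \term{} is decidable for $\Sigma$-nets.
\end{theorem}

\begin{lemma}
\label{lem:clean}
If $\Sigma$ is relay-free, then every infinite run of $\A$ lifts to a run of $\Ah$ that is clean at infinitely many positions.
\end{lemma}

\begin{proof}
Let $e_1,e_2,\dots$ be the letters of the rules used, and put
\[D_j=\{p\in S\mid p\cdot e_{j+1}\cdots e_l=\I\text{ for some }l>j\}.\]
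Then $D_{j-1}=\pre_{e_j}(D_j)$, so these sets define a lift. Suppose it is unclean from some position on, and consider an accompanying walk. At each later time $j$ the walk is at a place of $D_j$. By the definition of $D_j$, following flow edges from that place ends at an inhibitor arc after finitely many steps, and there the walk takes a relay edge. So it takes relay edges infinitely often. One of them is taken twice, and hence lies on a closed walk, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:term}]
By Lemma~\ref{lem:machines} we may consider a machine $\A$. Explore the runs of $\Ah$ from its initial configurations breadth first. Stop when they are exhausted, or when some run contains a configuration $c$ and a later configuration $d\succeq c$.

In the second case, Lemma~\ref{lem:mono} lets us repeat the rules between $c$ and $d$ forever, so $\A$ has an infinite run. Conversely, if $\A$ has an infinite run, the second case occurs by Lemma~\ref{lem:clean} and Dickson's lemma. If $\A$ has none, then neither has $\Ah$, and the runs are exhausted by K\"onig's lemma.
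\end{proof}

\subsection{Coverability}

\begin{theorem}
\label{thm:cover}
If $\Sigma$ is relay-free and observably tight, then \cover{} is decidable for $\Sigma$-nets.
\end{theorem}

We run a backward search with a reachability oracle, in the manner of Valk and Jantzen~\cite{VJ} and of the algorithm of Abdulla and Mayr~\cite{AM} for one inhibitor arc. Reachability may be undecidable for our nets. However, the oracle is needed only between consecutive clean configurations, and these stretches are tame.

\begin{lemma}
\label{lem:tame}
Let $\Sigma$ be relay-free and observably tight. If a finite run of $\Ah$ has no clean configuration except possibly its first and last, then its word is $(2n+1)$-tame.
\end{lemma}

\begin{proof}
First suppose that no configuration is clean, and take an accompanying walk. All its vertices are observable. Split off the part up to the last visit to its first vertex, then one edge, and repeat with the remainder. No starting vertex is used twice, so we get at most $n$ closed walks and at most $n-1$ single edges.

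A closed walk has only flow edges, since $\Sigma$ is relay-free. Its word therefore fixes an observable place, and is tight. Single letters are tight as well. So the word of the run is a concatenation of at most $2n-1$ tight words. The same argument applies to every subrun, hence to every factor.

In the general case, the first and last steps add at most two letters to any factor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
By Lemma~\ref{lem:machines} it suffices to decide whether a machine $\A$ reaches a state $q_f$. Call a configuration of $\Ah$ \emph{good} if it can reach the state $(q_f,\emptyset)$. We must decide whether some initial configuration is good. Let $\leadsto$ be the relation of Lemma~\ref{lem:sim} for $\Ah$ and $k=2n+1$.

We maintain a finite union of boxes $U$, initially the set of all configurations with state $(q_f,\emptyset)$. While there are a clean $c\notin U$ and a $d\in U$ with $c\leadsto d$, we find such a $c$ and add the box $\{c'\mid c\preceq c'\}$ to $U$.

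The clean configurations outside $U$ form a finite union of boxes, so Lemma~\ref{lem:sim}(3) decides the loop condition. When it holds, $c$ can be found by testing candidates one at a time. The chosen configurations are clean and none lies above an earlier one, so the loop stops by Dickson's lemma. All elements of $U$ are good, by Lemma~\ref{lem:sim}(1) and Lemma~\ref{lem:mono}.

We claim that, for the final $U$, a configuration $c$ is good iff $c\leadsto d$ for some $d\in U$. The ``if'' direction is clear. For the converse, use induction on the length of a run from $c$ to $(q_f,\emptyset)$. If it is empty, then $c\in U$ and $c\leadsto c$. Otherwise let $d$ be the first clean configuration after $c$ on the run; it exists because the last configuration is clean. Lemmas~\ref{lem:tame} and~\ref{lem:sim}(2) give $c\leadsto d$. By induction, $d\leadsto d'$ for some $d'\in U$. Since $d$ is clean and the loop has stopped, $d\in U$.

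It remains to apply Lemma~\ref{lem:sim}(3) to the initial configurations and the boxes of $U$.
\end{proof}

\section{Undecidability for the Remaining Patterns}
\label{sec:undec}

We use Minsky's encoding of two counters in one number~\cite{minsky}. A \emph{program} $\Pi$ has finitely many labels, including a start label $\ell_0$ and a different halting label $\ell_f$. For each label $\ell\ne\ell_f$ and each $r\in\{0,\dots,5\}$ it specifies $a,b\in\N$ and a label $\ell'$, giving the steps
\[(\ell,\,6k+r)\longmapsto(\ell',\,ak+b)\qquad(k\in\N).\]
It is undecidable whether a program halts from $(\ell_0,1)$. To see this, encode counters $c_1,c_2$ by $2^{c_1}3^{c_2}$. The residue $r$ modulo $6$ tells which counters are zero. Each instruction then multiplies the code by some $\alpha\in\{1,2,3,\frac12,\frac13\}$ with $\alpha r\in\N$, and we take $a=6\alpha$ and $b=\alpha r$.

\begin{definition}
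A \emph{schedule} is a cyclic sequence of triples $(x_i,y_i,o_i)\in S\times S\times O$ such that $y_i\cdot o_i=x_{i+1}$ for all $i$, and $x_i\ne y_i$ for at least one $i$. Phase $i$ is \emph{active} if $x_i\ne y_i$, and \emph{passive} otherwise.
\end{definition}

A schedule and a program determine a $\Sigma$-machine $\A_\Pi$ with main states $(\ell,i)$. It starts in $(\ell_0,0)$ with one token in $x_0$ and no others. From $(\ell,i)$ with $\ell\ne\ell_f$ it proceeds as follows.
\begin{itemize}
\item In a passive phase, it applies $o_i$ and enters $(\ell,i+1)$.
\item In an active phase, it chooses $r$; let $a,b,\ell'$ be the data for $(\ell,r)$. One rule subtracts $r$ from $x_i$ and adds $b$ to $y_i$. A loop then subtracts $6$ from $x_i$ and adds $a$ to $y_i$. Finally, the machine applies $o_i$ and enters $(\ell',i+1)$.
\end{itemize}
The \emph{leftover} of an execution of an active phase is the value of $x_i$ just before $o_i$. If $y_i$ is empty at the start of the phase, exactly one choice of $r$ and of the number of iterations gives leftover zero. That choice computes the next label of $\Pi$, and puts the next value in $y_i$. No phase can last forever.

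\subsection{Patterns with a relay cycle}

\begin{theorem}
\label{thm:relay}
If $\Sigma$ is not relay-free, then \term{} and \cover{} are undecidable for $\Sigma$-nets.
\end{theorem}

\begin{proof}
Take a closed walk that contains a relay edge, with vertices $x_i$ and labels $o_i$. If its $i$-th edge is a flow edge, put $y_i=x_i$. If it is a relay edge, choose $y_i$ with $y_i\cdot o_i=x_{i+1}$; then $y_i\ne x_i$, because $x_i\cdot o_i=\I$. This is a schedule.

By induction, in state $(\ell,i)$ only $x_i$ can be nonempty. Indeed, in a passive phase $o_i$ is applicable and moves all tokens to $x_{i+1}$. In an active phase $o_i$ is applicable exactly when the leftover is zero, and it then moves all tokens from $y_i$ to $x_{i+1}$. So $\A_\Pi$ can simulate every step of $\Pi$, and every completed active phase is a correct step.

Hence $\Pi$ halts iff $\A_\Pi$ terminates, and also iff some state $(\ell_f,i)$ is reachable. Join these states to one final state and apply Lemma~\ref{lem:machines}.
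\end{proof}

\subsection{Patterns with a word that is not tight}

Here nothing need prevent a nonzero leftover, so we detect it afterwards by a checksum, as is done for two resets in~\cite[Section~5.2]{ACDJS}. With transfers, leftover tokens might rejoin the simulated value and hide the error. The drop in rank gives a schedule in which this cannot happen.

\begin{lemma}
\label{lem:schedule}
Let $w$ be a word that is not tight, and let $z\in S$ satisfy $z\cdot w=z$. There are a schedule and, with the same cyclic indices, sets $Z_i\subseteq S$ and places $z_i\in Z_i$ such that:
\begin{enumerate}
\item $Z_i\cdot o_i=Z_{i+1}$, $z_i\cdot o_i=z_{i+1}$ and $z_0=z$;
\item $x_i,y_i\notin Z_i$;
\item in each active phase, $x_i\cdot o_i\in Z_{i+1}\cup\{\I,\R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some positive power of $w$ acts idempotently on the finite set $S\cup\{\I,\R\}$. It has the same letters and no larger rank, and it fixes $z$. So we may assume that $w=o_0\cdots o_{m-1}$ is idempotent. Then $Z_0=\im(w)$ is the set of places fixed by $w$.

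Extend the $o_i$ periodically to all $i\in\N$, and define $Z_i$ and $z_i$ by item~1. Both sequences have period $m$. Also $Z_i\subseteq S$ and $|Z_i|=\rk(w)$, which is smaller than the rank of every letter of $w$.

Choose $x_0\in S\setminus Z_0$. Given $x_i\in S\setminus Z_i$, put $y_i=x_i$ if $x_i\cdot o_i\in S\setminus Z_{i+1}$. Otherwise choose $y_i$ with $y_i\cdot o_i\in S\setminus Z_{i+1}$, which is possible since $\rk(o_i)>|Z_{i+1}|$. In both cases $y_i\notin Z_i$. Put $x_{i+1}=y_i\cdot o_i$. Items~2 and~3 hold by construction.

There are $j<j'$ with $x_{jm}=x_{j'm}$. Keep the phases $jm,\dots,j'm-1$ and renumber them from $0$. One of them is active. Otherwise $x_{jm}$ would be fixed by a positive power of $w$, hence by $w$, and would lie in $Z_0=Z_{jm}$.
\end{proof}

Take this schedule and modify $\A_\Pi$ in three ways. Put one token in $z_0$ initially. Let each additive rule of phase $i$ also change $z_i$, by the sum of its changes to $x_i$ and $y_i$. At each state $(\ell_f,i)$, add a loop that decrements both $x_i$ and $z_i$.

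\begin{lemma}
\label{lem:checksum}
If $\Pi$ halts, the modified machine reaches some state $(\ell_f,i)$ with all counters zero. If it reaches some state $(\ell_f,i)$ with $z_i$ empty, then $\Pi$ halts.
\end{lemma}

\begin{proof}
We show by induction that, at a main state $(\ell,i)$ with counter values $v$, all tokens lie in $Z_i\cup\{x_i\}$, and that $\delta=v(z_i)-v(x_i)$ is at least the sum of the leftovers so far.

A passive phase preserves this by items~1 and~2 of Lemma~\ref{lem:schedule}. In an active phase, $y_i$ starts empty by item~2. The additive rules keep $v(z_i)-v(x_i)-v(y_i)$ equal to $\delta\ge0$; in particular, $z_i$ never blocks them. Suppose $o_i$ is applied with leftover $\rho$. By items~1--3, $x_{i+1}$ receives exactly the tokens of $y_i$, and all other surviving tokens go to $Z_{i+1}$. Moreover, $z_{i+1}$ receives at least the tokens of $z_i$. So $\delta$ grows by at least $\rho$. The final loops leave $\delta$ unchanged.

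If $z_i$ is empty at $(\ell_f,i)$, then $\delta\le0$. All leftovers were therefore zero, the simulation was correct, and $\Pi$ halts.

Conversely, let $\Pi$ halt, and always choose leftover zero. Just before $o_i$ only $y_i$ and $z_i$ can be nonempty, so $o_i$ is applicable. At main states, $x_i$ and $z_i$ hold equal values and all other counters are zero. The final loop empties both.
\end{proof}

\begin{theorem}
\label{thm:nontight}
If $\Sigma$ is not tight, then \reach{} and \dlf{} are undecidable for $\Sigma$-nets. If $\Sigma$ is not observably tight, then so is \cover.
\end{theorem}

\begin{proof}
Let $w$ be a word that is not tight. Add to $S$ a fresh place $z$ fixed by all operations. All ranks grow by one, so $w$ is still not tight, and a machine for the enlarged pattern is a $\Sigma$-machine. Join each $(\ell_f,i)$ to a new state $q_f$ by a rule with effect zero. By Lemma~\ref{lem:checksum}, $(q_f,0)$ is reachable iff $\Pi$ halts.

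Now let $w$ be a word that is not tight and fixes an observable place $z$. Each $z_i$ is sent to $z$ by the rest of the schedule, so there is a word $u_i$ with $z_i\cdot u_i=\I$. Join $(\ell_f,i)$ to $q_f$ by a path of rules spelling $u_i$. This path can be executed if all counters are zero, and it cannot be completed if $z_i$ is nonempty. By Lemma~\ref{lem:checksum}, the state $q_f$ is reachable iff $\Pi$ halts.

In both cases we conclude by Lemma~\ref{lem:machines}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item~1 combines Theorems~\ref{thm:term} and~\ref{thm:relay}. Item~2 combines Theorems~\ref{thm:cover}, \ref{thm:relay} and~\ref{thm:nontight}. Item~3 combines Theorems~\ref{thm:reach} and~\ref{thm:nontight}. All the algorithms take $\Sigma$ as part of their input. All the hard instances come from machines, so Lemma~\ref{lem:machines} gives the last assertion.
\end{proof}

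\section{Conclusion}

Two features of a pattern decide the status of the four problems: whether a number can be relayed exactly around a cycle of zero tests, and whether composing operations can lower the rank. A hierarchy is one way to control these features, but once transfers are present it is neither necessary nor sufficient. We have not determined the complexity of termination and coverability in the decidable cases. We have also not classified boundedness, for which the boundary is different: among reset nets it lies between two and three resettable places~\cite{DJS}.

\begin{problem}
For which patterns are boundedness and place-boundedness decidable?
\end{problem}

\appendix
\section{Appendix}

\subsection{Translations between nets and machines}
\label{app:machines}

We prove Lemma~\ref{lem:machines}.

\paragraph{From nets to machines.}
Use one main state $q$. Replace each transition by a cycle of rules through $q$ that subtracts its ordinary input, applies its operation if it has one, and adds its output. Then $M$ is reachable in the net iff $(q,M)$ is reachable in the machine, and infinite runs correspond.

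For \cover, add a rule that subtracts the target marking and leads from $q$ to a new state. For \dlf, note that the markings with no firable transition form a computable finite union of boxes. For each box, add a rule from $q$ that subtracts its least element, followed by loops decrementing its ``$\ge$'' coordinates and by a rule to a common state $q_f$. A deadlock is reachable iff $(q_f,0)$ is.

\paragraph{From machines to nets.}
Use a place for each counter and each state, and an ordinary transition for each additive rule. For each $o\in O$, add places $\mathit{call}_o$ and $\mathit{done}_o$, and a single transition that carries $o$ and moves a token from $\mathit{call}_o$ to $\mathit{done}_o$. A rule $\tau=(q,o,q')$ gets a place $\mathit{ret}_\tau$ and two ordinary transitions. The first takes the token of $q$ and marks $\mathit{call}_o$ and $\mathit{ret}_\tau$. The second takes the tokens of $\mathit{done}_o$ and $\mathit{ret}_\tau$ and marks $q'$.

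Once started, such a call either blocks or performs exactly $\tau$, in three firings. So the reachable configurations are the reachable markings with a marked state place, and infinite runs correspond. Reaching a state amounts to covering its place.

\paragraph{From \reach{} to \dlf.}
We follow~\cite[Appendix~A.1]{ACDJS}. Let $M$ be the target. Add a place $g$ with one token, which every old transition takes and returns. For each place, including $g$, add a transition that takes and returns one token of that place. Finally, add a transition that consumes $M$ and the token of $g$. The only dead marking is the zero marking, and it is reachable iff $M$ was reachable in the original net. No special arc has changed.\qed

\subsection{Proofs of the corollaries}
\label{app:cor}

The algorithms of Theorem~\ref{thm:main} are uniform. For a positive statement it therefore suffices to check the pattern of each net in the class, with $S=P$.

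\begin{proof}[Proof of Corollary~\ref{cor:count}]
Without inhibitor arcs there are no relay edges and no observable places.

Suppose there is one inhibitor arc, from $x$, and no transfer. Flow edges are then loops, and relay edges lead from $x$ to other places, so the pattern is relay-free. The only observable place is $x$. If there is at most one reset arc, the letters of a word fixing $x$ are identities or copies of that single reset, so the word is tight.

With at most one special arc in total, there is at most one operation other than the identity. It is idempotent, so all words are tight.

The negative statements follow from four kinds of patterns, with each operation carried by one transition.
\begin{itemize}
\item Separate tests of $x$ and $y$ give the cycle $x\Rightarrow y\Rightarrow x$.
\item The single operation with $x\cdot o=\I$ and $y\cdot o=x$ gives the loop $x\Rightarrow x$. With $x$ lowest and $y$ next in the order, the resulting nets are in both \textsf{HITPN} and \textsf{T-HIPN}.\footnote{Placing the test and the transfer on separate transitions gives the cycle $x\Rightarrow y\to x$. The last diagram of the arXiv version of~\cite{ACDJS} marks termination as decidable for a class \textsf{RcT-HIPN}, which the text does not define. If \textsf{cT} has the same meaning there as in \textsf{HIRcTPN}, this example contradicts that entry.}
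\item With a test of $x$ and resets of $y$ and $z$ as three operations, the word made of the two resets fixes the observable place $x$. It has rank $1$, while its letters have rank $2$.
\item Two special arcs of any kinds, on separate operations and involving disjoint places, give two letters of rank $n-1$ whose product has rank $n-2$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extend}]
Number the places $1,\dots,n$ along the hierarchy. In \textsf{HIRcTPN}, an operation with special arcs from $1,\dots,j$ has image $\{j+1,\dots,n\}$ and fixes this set pointwise. If $j$ is the largest such index among the letters of a word, the word fixes $n-j$ places, and $n-j$ is the least rank of its letters. So the word is tight.

On $S=\{x,y\}$, the two operations transferring $x$ to $y$ and $y$ to $x$ admit no hierarchy. Every nonempty word has rank $1$, so this pattern is tight.

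Finally, let the inhibitor arcs be hierarchical and let all transfers go upward. No flow edge descends. If $p\Rightarrow s$ is labelled $o$, write $s=y\cdot o$. All places up to $p$ are inhibited by $o$ and $y$ is not, so $p<y\le s$. Relay edges thus ascend strictly, and the pattern is relay-free.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:notransfer}]
Let $I_o$ be the set of places inhibited by $o$, and $A_o$ the set of places inhibited or reset by $o$. Then $\rk(o_1\cdots o_m)=n-|A_{o_1}\cup\dots\cup A_{o_m}|$. So all words over a given set of operations are tight iff the corresponding sets $A_o$ form a chain, that is, iff these operations admit a hierarchy. The observable places are those in some $I_o$, and a word fixes $p$ iff $p\notin A_o$ for each of its letters. This translates the two tightness conditions.

All $\Sigma$-nets are in \textsf{R-HIRPN} iff there are sets $C_o$ that form a chain and satisfy $I_o\subseteq C_o\subseteq A_o$. Write $o'\rhd o$ if $I_{o'}\not\subseteq A_o$. Flow edges are loops, and a relay edge labelled $o$ can end at exactly the places outside $A_o$. Hence $\Sigma$ is relay-free iff $\rhd$ is acyclic.

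If the sets $C_o$ exist, then $o'\rhd o$ implies $C_{o'}\supsetneq C_o$, so $\rhd$ is acyclic. Conversely, if $\rhd$ is acyclic, list the operations so that $o_j\rhd o_i$ implies $j>i$, and take $C_{o_i}=\bigcup_{j\le i}I_{o_j}$. Theorem~\ref{thm:main} now gives all three statements.
\end{proof}

\end{document}
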